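\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}

\title{Quasiparticle damping at a curved gap node: crossover functions and a strip of stable excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The damping of excitations in a two-dimensional $d$-wave superconductor is calculated to second order in an on-site interaction, with the curvature of the Fermi surface retained. When the gap velocity $v_g$ is small compared with $v_F$, the curvature enters through one energy, $a=mv_g^2$. At the node of a circular Fermi surface we obtain a single formula, free of undetermined constants, for all frequencies from the cubic regime to the normal-state one. On the mass shell the damping is not a function of energy alone. Decay within a pair of opposite nodes, into any number of quasiparticles, is forbidden in the strip $-2a\le\xi_{\bf k}\le0$ on the inner side of the Fermi surface. Away from the nodal line it is allowed everywhere outside the strip. We find the onset of this decay and the residual width inside the strip. At low energies the widths on the two sides of the Fermi surface differ by a factor of order $v_F/v_g$. The coefficient of the $T^{5/2}$ law at the node is also obtained, and it contains $\ln(v_F/v_g)$.
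\end{abstract}

\maketitle

\section{Introduction}

The low-temperature properties of a $d$-wave superconductor are governed by the excitations near four nodal points of the Fermi surface (FS). In a clean sample these excitations are damped by their mutual collisions. Counting of the phase space gives a rate proportional to $\omega^3$ or $T^3$ \cite{QSB,TYA}, and numerical results have been described in these terms \cite{DHS,Dahm}.

Titov, Yashenkin and Aristov \cite{TYA} showed that the cubic law ends at an energy $a\sim\Delta_0^2/\varepsilon_F$, well below the gap amplitude $\Delta_0$. There the curvature of the FS changes it to $\omega^2\ln(\omega/a)$. Their formulas hold up to numerical factors and only at the nodal momentum.

Later analytic work mainly used the linearized (Dirac) spectrum, whose kinematics is degenerate. Paaske and Khveshchenko \cite{PK} found that the rate at the node diverges as $T^{7/2}/\omega^{1/2}$, and estimated that band curvature replaces this by $T^{5/2}$. Chubukov and Tsvelik \cite{CT} found that at $T=0$ the self-energy jumps exactly at the mass shell. They calculated the jump and smoothed it by summing higher orders at zero curvature. For graphene, Basko \cite{Basko} showed that the terms quadratic in momentum decide on which side of such a jump the particle lies, so that decay is suppressed for some directions. The stability of antinodal quasiparticles, which comes from the anisotropy of the velocities, was discussed in Refs.~\cite{Gedik,HRH}.

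Here we treat the curvature without expanding in $\omega/a$ and keep all coherence factors. Three results are, to our knowledge, new.

(i) The estimates of Ref.~\cite{TYA} for a circular FS are replaced by one asymptotically exact formula, Eq.~(\ref{uniform}), which describes both crossovers.

(ii) We determine the region of momenta in which the leading decay channel is closed, Eq.~(\ref{strip}). This result is not restricted to $E_{\bf k}\ll a$ or to three decay products. We also calculate the width in and near this region, Eqs.~(\ref{onshell}) and (\ref{res}).

(iii) The $T^{5/2}$ estimate of Ref.~\cite{PK} is turned into a closed formula, Eq.~(\ref{T52}).

Section II reduces the self-energy to an average over the rotation group. Section III treats in turn the nodal point, the mass shell and finite temperatures. Section IV discusses the results and their limits. The longer calculations are given in the Appendices.

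\section{General formalism}

We take $\hbar=k_B=1$, a unit cell of unit area, and
\begin{equation}
{\cal H}=\sum_{\bf k}\Psi^\dagger_{\bf k}(\xi_{\bf k}\tau_3+\Delta_{\bf k}\tau_1)\Psi_{\bf k}+U\sum_j n_{j\uparrow}n_{j\downarrow},
\end{equation}
where $\Psi^\dagger_{\bf k}=(c^\dagger_{{\bf k}\uparrow},c_{-{\bf k}\downarrow})$. First-order terms are included in $\xi_{\bf k}$. The bands have energies $\varepsilon=\pm E_{\bf k}$, $E_{\bf k}=(\xi_{\bf k}^2+\Delta_{\bf k}^2)^{1/2}$. Their projectors are $(1+{\bf n}\cdot\bm\tau)/2$, with ${\bf n}=(\xi_{\bf k},\Delta_{\bf k})/\varepsilon$ and $\bm\tau=(\tau_3,\tau_1)$.

In Nambu components the interaction is $-U\psi_1^\dagger\psi_2^\dagger\psi_2\psi_1$. Its antisymmetrized matrix element is therefore $-U$ times the determinant of the two incoming spinors times that of the two outgoing ones. The squared determinant of two spinors is $(1-{\bf n}\cdot{\bf n}')/2$. We reverse the energy and momentum of the absorbed particle and include a factor $1/2$ for the identical outgoing ones. The second-order damping matrix $\hat\Gamma=-{\rm Im}\,\hat\Sigma$ is then
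\begin{equation}
\hat\Gamma({\bf k},\omega)=\frac{\pi U^2}{8}\sum_{\pm}\int\frac{d^2p\,d^2p'}{(2\pi)^4}\,
(1-{\bf n}\cdot{\bf n}')(1+{\bf n}''\cdot\bm\tau)\,N\,
\delta(\omega-\varepsilon-\varepsilon'-\varepsilon''),
\label{general}
\end{equation}
where ${\bf p}''={\bf k}-{\bf p}-{\bf p}'$, the sum is over the signs of the three energies, and
\begin{equation}
N=\frac{\cosh(\omega/2T)}{4\cosh(\varepsilon/2T)\cosh(\varepsilon'/2T)\cosh(\varepsilon''/2T)} .
\end{equation}
At $T=0$ and $\omega>0$ only positive energies contribute, with $N=1$. The element $\Gamma_{11}$ is then the quantity estimated in Ref.~\cite{TYA}. The half-width $\Gamma_{\bf k}$ of a quasiparticle is obtained by setting $\omega=E_{\bf k}$ and replacing $\bm\tau$ by $(\xi_{\bf k},\Delta_{\bf k})/E_{\bf k}$.

Near a pair of opposite nodes, ${\bf k}=\pm({\bf k}_n+\bm\delta)$, we write
\begin{equation}
\xi=v_F\delta_\perp+\frac{\delta_\parallel^2}{2m},\qquad \Delta=v_g\delta_\parallel ,
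\label{spectrum}
\end{equation}
and define
\begin{equation}
a=mv_g^2,\qquad \alpha=\frac{v_F}{v_g},\qquad \gamma=\frac{U^2}{32\pi v_F^2v_g^2}.
\end{equation}
The nodal lines are assumed to be mirror lines. If the gap tends to zero at fixed band structure and energies are measured in units of $a$, the terms omitted in Eq.~(\ref{spectrum}) are of relative order $\alpha^{-2}$. We take $m>0$; for a hole pocket the sign of $\xi$ should be reversed. For a circular FS with $\Delta=\Delta_0\sin2\varphi$ one has $a=2\Delta_0^2/\varepsilon_F=2\Delta_0/\alpha$.

For a generic position of the nodes there are no low-energy umklapp processes. One intermediate particle then lies near ${\bf k}_n$, and the other two lie near opposite nodes. Thus $\hat\Gamma=\hat\Gamma_0+\hat\Gamma_1$. In the direct channel $\hat\Gamma_0$ the last two particles lie near $\pm{\bf k}_n$. In the crossed channel $\hat\Gamma_1$ they lie near the other pair of nodes.

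In the direct channel let particles 1 and 2 be near ${\bf k}_n$ and particle 3 near $-{\bf k}_n$. Put ${\bf q}_{1,2}=(\xi_{1,2},\Delta_{1,2})$ and ${\bf q}_3=-(\xi_3,\Delta_3)$, and write ${\bf q}_i=(x_i,y_i)$, ${\bf e}_i={\bf q}_i/\varepsilon_i$. From now on $\xi,\Delta,E$ without an index refer to the external momentum. Since $v_F\delta_\perp=\xi-\Delta^2/2a$, momentum conservation reads
\begin{equation}
{\bf q}_1+{\bf q}_2+{\bf q}_3=(X,\Delta),\qquad X=\xi-\frac{(\Delta-y_1)(\Delta-y_2)}{a}.
\label{cons}
\end{equation}
Summing over the three ways to place particle 3 in Eq.~(\ref{general}), we find at $T=0$
\begin{align}
\hat\Gamma_0&=\frac{\gamma}{4\pi^2}\int d^2q_1\,d^2q_2\;\hat W\,\delta(\omega-E_1-E_2-E_3),\label{G0}\\
\hat W&=(1-{\bf e}_1\cdot{\bf e}_2)(1-{\bf e}_3\cdot\bm\tau)+2(1+{\bf e}_1\cdot{\bf e}_3)(1+{\bf e}_2\cdot\bm\tau).\label{W}
\end{align}

At fixed $X$ this is the phase space of three massless particles. We parametrize it by spinors, as is done in particle physics \cite{LM}. Let $({\bf u},{\bf v},{\bf l})$ be an orthonormal frame in three dimensions, and let $\langle\dots\rangle$ denote the uniform average over its orientations. With $\hat P=\omega+X\tau_3+\Delta\tau_1$, set
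\begin{equation}
E_i+{\bf q}_i\cdot\bm\tau=\hat P^{1/2}\begin{pmatrix}u_i^2&u_iv_i\\ u_iv_i&v_i^2\end{pmatrix}\hat P^{1/2}.
\label{param}
\end{equation}
Appendix A shows that, for all $\omega>0$, $\xi$ and $\Delta$,
\begin{equation}
\hat\Gamma_0=\gamma\int\limits_{X^2+\Delta^2<\omega^2}\!\!\!dX\,
\Big\langle E_1E_2E_3\,\hat W\;\delta\Big(X-\xi+\frac{(\Delta-y_1)(\Delta-y_2)}{a}\Big)\Big\rangle .
\label{master}
\end{equation}
In the Dirac limit $a\to\infty$ the average is a polynomial. With $\hat h=\xi\tau_3+\Delta\tau_1$,
\begin{equation}
\hat\Gamma_0=\frac{\gamma}{210}\left[2(\omega^2+3E^2)(\omega+\hat h)+11(\omega^2-E^2)(\omega-\hat h)\right]\Theta(\omega-E).
\label{dirac}
\end{equation}
It jumps from $0$ to $8\gamma E^3/105$ at the mass shell. This is the discontinuity found in Ref.~\cite{CT}.

The crossed channel is insensitive to the curvature for $\omega\ll\Delta_0$. To leading order in $1/\alpha$ it is proportional to the unit matrix (Appendix A):
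\begin{equation}
\Gamma_1=\frac{\gamma}{2\alpha}\int dx\,\Big(\omega-\sqrt{x^2+\Delta^2}\Big)^2\,\Theta\Big(\omega-\sqrt{x^2+\Delta^2}\Big).
\label{G1}
\end{equation}

\section{Calculations of damping}

\subsection{Frequency dependence at the node}

Let $\xi=\Delta=0$, and put $r=X/\omega$, $z=\omega/a$ and $\sigma=u_1v_1u_2v_2$. Equation~(\ref{param}) gives
\[
E_i+x_i=\omega(1+r)u_i^2,\qquad E_i-x_i=\omega(1-r)v_i^2,\qquad y_i=\omega\sqrt{1-r^2}\,u_iv_i .
\]
The $\delta$ function in Eq.~(\ref{master}) requires $r+z\sigma(1-r^2)=0$. This equation has one root with $|r|<1$,
\begin{equation}
r=-\frac{2z\sigma}{1+\sqrt{1+4z^2\sigma^2}},
\end{equation}
and the Jacobian is $1-2z\sigma r=(1+4z^2\sigma^2)^{1/2}$. The scalar products in $\hat W$ are
\begin{align*}
E_1E_2-{\bf q}_1\cdot{\bf q}_2&=\tfrac12\omega^2(1-r^2)\,l_3^2,\\
E_1E_3+{\bf q}_1\cdot{\bf q}_3&=\tfrac12\omega^2\,[(1+r)u_1u_3+(1-r)v_1v_3]^2 .
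\end{align*}
The $11$ element of $\hat\Gamma_0$ is therefore $\gamma|\omega|^3\Phi(\omega/a)$, where
\begin{equation}
\Phi(z)=\left\langle\frac{1+r}{\sqrt{1+4z^2\sigma^2}}
\Big\{u_2^2\,[(1+r)u_1u_3+(1-r)v_1v_3]^2+\tfrac12(1-r)^2v_3^2\,l_3^2\Big\}\right\rangle .
\label{Phi}
\end{equation}
This holds for both signs of $\omega$, because $\Gamma_{11}(-\omega)=\Gamma_{22}(\omega)$ and the exchange ${\bf u}\leftrightarrow{\bf v}$, $r\to-r$ interchanges the two diagonal elements.

The function $\Phi$ has no parameters and is the same for every FS with a finite, nonzero curvature at the node. Its limits are
\begin{equation}
\Phi(0)=\frac{13}{210},\qquad
\Phi(z)=\frac{6}{\pi^2|z|}\left[\ln 4|z|-\frac{11}{3}+o(1)\right],\quad |z|\to\infty .
\label{limits}
\end{equation}
The first follows from Eq.~(\ref{dirac}). The second is derived in Appendix B.

At $\omega\gtrsim\Delta_0$ the whole FS contributes. Take it to be circular, with a $d$-wave gap $\Delta(\varphi)$ and the angle $\varphi$ measured from the node. Define
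\begin{align}
G(y)&=8\int_0^\infty\!\!\int_0^\infty dx\,dx'\Big(3-\frac{y^2}{{\cal E}{\cal E}'}\Big)\Theta(\omega-{\cal E}-{\cal E}'),\label{G}\\
R(\omega)&=\int_0^{\pi/2}\frac{G(\Delta(\varphi))-G(0)}{\sin\varphi}\,d\varphi+12\,\omega^2\Big(\ln\frac{k_Fv_g}{\omega}+\frac{13}{6}\Big),\label{R}
\end{align}
where ${\cal E}=(x^2+y^2)^{1/2}$, ${\cal E}'=(x'^2+y^2)^{1/2}$ and $G(0)=12\omega^2$. Appendix B shows that
\begin{equation}
-{\rm Im}\,\Sigma_{11}({\bf k}_n,\omega)=\gamma|\omega|^3\,\Phi(\omega/a)+\frac{\gamma a}{\pi^2}\,R(|\omega|).
\label{uniform}
\end{equation}
The relative error vanishes when $\Delta_0/\varepsilon_F$ and $\omega/\varepsilon_F$ tend to zero, at any ratio of $\omega$ to $a$ and $\Delta_0$. For $\omega>0$ the three regimes are
\begin{equation}
-{\rm Im}\,\Sigma_{11}=
\begin{cases}
\gamma\omega^3\Big(\dfrac{13}{210}+\dfrac{v_g}{3v_F}\Big), & \omega\ll a,\\[3mm]
\dfrac{3mU^2\omega^2}{16\pi^3v_F^2}\Big(\ln\dfrac{4\omega}{a}-\dfrac{11}{3}\Big), & a\ll\omega\ll\Delta_0,\\[3mm]
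\dfrac{3mU^2\omega^2}{16\pi^3v_F^2}\Big(\ln\dfrac{8\varepsilon_F}{\omega}+\dfrac{2}{3}\Big), & \Delta_0\ll\omega\ll\varepsilon_F .
\end{cases}
\label{three}
\end{equation}
The gap drops out of the last line, which has the familiar form for a two-dimensional Fermi liquid \cite{HSW}.

\subsection{Mass shell: the stable strip}

Consider a quasiparticle near ${\bf k}_n$ with $\Delta\neq0$ and the spectrum (\ref{spectrum}). We show that it cannot decay into any number of quasiparticles near $\pm{\bf k}_n$ if and only if
\begin{equation}
-2a\le\xi\le0 .
\label{strip}
\end{equation}
The ratio $\Delta/a$ is arbitrary.

Let the products lie near the nodes $\kappa_i{\bf k}_n$, with $\kappa_i=\pm1$ and $\sum\kappa_i=1$. Put $(x_i,y_i)=\kappa_i(\xi_i,\Delta_i)$. Momentum conservation gives
\begin{equation}
\sum y_i=\Delta,\qquad \sum x_i=\xi+\frac{\Lambda}{2a},\qquad \Lambda=\sum\kappa_iy_i^2-\Delta^2 .
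\end{equation}
Let $S=\sum|y_i|$. The triangle inequality for the vectors $(x_i,|y_i|)$ yields
\begin{equation}
\Big(\sum E_i\Big)^2-E^2\ \ge\ \frac{\xi\Lambda}{a}+\frac{\Lambda^2}{4a^2}+S^2-\Delta^2 .
\label{ineq}
\end{equation}
At fixed $y_i$, equality is reached by choosing these vectors parallel.

The positive $y_i$ add up to $(S+\Delta)/2$, and the negative ones to $-(S-\Delta)/2$. Hence $\sum y_i^2\le(S^2+\Delta^2)/2$, and
\begin{equation}
S^2-\Delta^2\ge\max(2\Lambda,0).
\end{equation}
In the strip (\ref{strip}), the right side of Eq.~(\ref{ineq}) is thus at least $\Lambda^2/4a^2$ for either sign of $\Lambda$. Energy conservation then requires $\Lambda=0$ and $S=|\Delta|$, that is, $\sum\kappa_iy_i^2=S^2$. Only one $y_i$ can be nonzero. Since the vectors must be parallel, all the other products have zero energy, and no decay takes place.

For the converse, take three products with $\kappa=(1,1,-1)$, $\Delta>0$ and a small $\epsilon>0$.
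\begin{itemize}
\item If $\xi>0$, choose $y=(\Delta-\epsilon,\epsilon/2,\epsilon/2)$. Then $S=\Delta$ and $\Lambda=-2\epsilon(\Delta-\epsilon/2)$ is small and negative.
\item If $\xi<-2a$, choose $y=(\Delta+\epsilon,-\epsilon,0)$. Then $\Lambda=2\epsilon(\Delta+\epsilon)$ is small and positive, and $S^2-\Delta^2=2\Lambda$.
\end{itemize}
In both cases the right side of Eq.~(\ref{ineq}) is negative on an open set of $y_i$. On this set the $x_i$ can be adjusted to conserve energy. The case $\Delta<0$ follows by reflection, and the proof is complete.

The projected weight $W$ is positive almost everywhere, so $\Gamma_0>0$ outside the strip. Inside it $\Gamma_0\to0$ as $\omega\to E+0$. Indeed, the allowed region of $(y_1,y_2)$ shrinks to isolated points, while the integrand has an integrable bound, Eq.~(\ref{bounds}).

The edges of the strip have a simple meaning. In the scaled momenta $(v_F\delta_\perp,v_g\delta_\parallel)$ the squared group velocity is $1+\Delta^2\xi(\xi+2a)/(aE)^2$. The strip is where it does not exceed the velocity of soft nodal pairs. The inequality above shows that no hard or many-particle decay has an earlier threshold.

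\subsection{Mass shell: the width}

For $0<\xi\ll a$ and arbitrary $\Delta\ne0$, the decay products are nearly collinear and carry fractions $\nu_1,\nu_2,\nu_3$ of the energy. Appendix C gives
\begin{equation}
\Gamma_0=\frac{U^2E^3}{420\pi v_F^2v_g^2}\;f\!\left(\frac{2a\xi}{\Delta^2}\right),
\label{onshell}
\end{equation}
where the prefactor equals $8\gamma E^3/105$ and
\begin{equation}
f(\rho)=\frac{105}{2\pi}\int\limits_{\nu_i>0,\ \sum\nu_i=1}\!\!\!d\nu_1d\nu_2\,\sqrt{\nu_1\nu_2\nu_3}\;\Theta\big(\rho-(1-\nu_1)(1-\nu_2)\big).
\label{f}
\end{equation}
The relative error vanishes with $\xi/a$, uniformly in $\Delta$. The function $f$ is monotonic, with
\begin{equation}
f=0\quad(\rho\le0),\qquad f\simeq\tfrac{35}{8}\rho^3\quad(0<\rho\ll1),\qquad f=1\quad(\rho\ge1).
\end{equation}
The value $\rho=1$ corresponds to $\delta_\perp=0$. The rate therefore rises from zero on the FS to the full height of the jump in Eq.~(\ref{dirac}) on the line tangent to the FS at the node. Close to the FS it is $\Gamma_0\simeq\frac83\gamma(a\xi/|\Delta|)^3$.

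Inside the strip only the crossed channel is left. Equation~(\ref{G1}) at $\omega=E$ gives
\begin{equation}
\Gamma_1=\frac{\gamma}{\alpha}\left[\frac{|\xi|^3}{3}+\Delta^2|\xi|-E\Delta^2\,{\rm arsinh}\Big|\frac{\xi}{\Delta}\Big|\right].
\label{res}
\end{equation}
It is even in $\xi$, and the full half-width is $\Gamma_{\bf k}=\Gamma_0+\Gamma_1$.

On the nodal line $\Delta=0$ the spectrum (\ref{spectrum}) is degenerate, and the other quadratic terms are needed. For any $\alpha$ one can write
\begin{equation}
E_{\bf k}=E_0+c(\theta)E_0^2+O(E_0^3),\qquad (v_F\delta_\perp,v_g\delta_\parallel)=E_0(\cos\theta,\sin\theta),
\label{c}
\end{equation}
with $c(\theta+\pi)=-c(\theta)$. A collinear decay releases the energy
\[
cE^2(1-\nu_1^2-\nu_2^2+\nu_3^2)=2cE^2(1-\nu_1)(1-\nu_2).
\]
It must be absorbed by transverse momenta $b_i$, with $\sum b_i=0$, at the cost $\sum b_i^2/(2\nu_iE)$. If $c>0$, the integral over the $b_i$ is $2\pi E\sqrt{\nu_1\nu_2\nu_3}$, whatever the size of $c$. If $c<0$, it is zero. Thus $\Gamma_0\to(8/105)\gamma E^3\,\Theta(c)$ as $E\to0$, which is the mechanism of Ref.~\cite{Basko}.

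For a circular FS,
\begin{equation}
c(\theta)=\frac{\cos\theta}{2a}\left(\sin^2\theta+\alpha^{-2}\cos^2\theta\right)\left[1+O(\alpha^{-2})\right].
\label{ccirc}
\end{equation}
Its sign is that of $\xi$, so at low energies the asymmetry persists on the nodal line.

\subsection{The node at finite temperature}

Let ${\bf k}={\bf k}_n$, $\omega=0$ and $T\to0$. We now use the linear variables of Eq.~(\ref{c}) as the ${\bf q}_i$, so that $\sum{\bf q}_i=0$. Without curvature, the condition $\sum\varepsilon_i=0$ forces the three vectors ${\bf e}_i$ to coincide. Write
\[
{\bf q}_3=\varepsilon_3{\bf e}(\theta),\qquad {\bf q}_1=\varepsilon_1{\bf e}+b\,{\bf e}_\perp,\qquad \varepsilon_2=-\varepsilon_1-\varepsilon_3,
\]
where $\varepsilon_1$ and $\varepsilon_3$ take both signs. The measure is $|\varepsilon_3|\,d\varepsilon_3\,d\theta\,d\varepsilon_1\,db$, and $\hat W=4(1+{\bf e}\cdot\bm\tau)$. To first order in $b^2$ and $c$, the sum of the energies is
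\begin{equation}
\frac{b^2}{2}\Big(\frac1{\varepsilon_1}+\frac1{\varepsilon_2}\Big)+c\,(\varepsilon_1^2+\varepsilon_2^2-\varepsilon_3^2)
=-\frac{b^2\varepsilon_3}{2\varepsilon_1\varepsilon_2}-2c\,\varepsilon_1\varepsilon_2 .
\end{equation}
The relevant angles $b/\varepsilon_1\sim|cT|^{1/2}$ are small, which justifies the expansion.

Integration of the $\delta$ function over $b$ gives $\Theta(-c\varepsilon_3)/|c\varepsilon_3|^{1/2}$. Next, $\int N\,d\varepsilon_1=\varepsilon_3/\sinh(\varepsilon_3/T)$. The term ${\bf e}\cdot\bm\tau$ cancels between $\theta$ and $\theta+\pi$. What remains is $(\gamma/\pi^2)J\int_0^\infty\varepsilon^{3/2}d\varepsilon/\sinh(\varepsilon/T)$, that is,
\begin{equation}
\Gamma({\bf k}_n,0;T)=\frac{3\,(1-2^{-5/2})\,\zeta(5/2)}{2\pi^{3/2}}\;\gamma J\,T^{5/2},\qquad
J=\int_0^{2\pi}\frac{d\theta}{\sqrt{|c(\theta)|}} .
\label{T52}
\end{equation}
This holds for any $\alpha>1$ and any spectrum for which $J$ converges. The crossed channel has no such degeneracy and contributes at order $T^3$.

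For the spectrum (\ref{spectrum}) alone, $J$ would diverge at the nodal line. With Eq.~(\ref{ccirc}) we split the first quadrant at $\alpha^{-1}\ll\theta_0\ll1$. In units of $\sqrt{2a}$ the inner part is $\ln(2\alpha\theta_0)$. The outer part, after the substitution $\cos\theta=w^2$, is $\ln(2\sqrt2/\theta_0)+\pi/4$. Hence for $\alpha\gg1$ and $T\ll a$,
\begin{equation}
J=4\sqrt{2a}\left[\ln(4\sqrt2\,\alpha)+\frac\pi4\right],\qquad
\Gamma\simeq1.68\,\gamma\,a^{1/2}\,T^{5/2}\ln\frac{12.4\,v_F}{v_g}.
\end{equation}

\section{Discussion and Conclusions}

The low-energy results are expressed through $U$ and the local parameters $v_F$, $v_g$ and $m$ (and $c(\theta)$ near the nodal line). They therefore apply to lattice models as well. For the band $\xi=-2t(\cos k_x+\cos k_y)+\mu$ and the gap $\frac12\Delta_0(\cos k_x-\cos k_y)$, one should use $a=(\Delta_0^2/\mu)(1-\mu^2/16t^2)$.

The main physical consequence is a strong asymmetry across the FS. Compare two states with the same $E\ll a$ and opposite $\xi$. Equations~(\ref{onshell}) and (\ref{res}) give
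\begin{equation}
\frac{\Gamma(\xi>0)}{\Gamma(\xi<0)}\simeq
\begin{cases}
1+\dfrac{8}{35}\dfrac{v_F}{v_g}, & \Delta=0,\\[3mm]
1+2.48\,\dfrac{v_F}{v_g}, & |\Delta|=|\xi| .
\end{cases}
\end{equation}
The ratio does not tend to one as $E\to0$, although the spectrum becomes symmetric in that limit. For $\alpha=14$, the value quoted for YBCO in Ref.~\cite{PK}, the two ratios are about 4 and 36. The width of the strip is then $2a\approx0.3\Delta_0$. On a hole pocket the strip lies on the unoccupied side.

The crossed channel was neglected in Ref.~\cite{PK} and reported to vanish on the nodal line in Ref.~\cite{CT}. For the on-site interaction we find it to be nonzero there. Its value at the node, $\gamma\omega^3/3\alpha$, is obtained by two different routes in Appendices A and B.

The constants in Eq.~(\ref{three}) also matter. The logarithm in the intermediate regime is $\ln(\omega/9.8a)$, so this regime needs $10a\ll\omega\ll\Delta_0$, or $\alpha\gg20$. For cuprate parameters there is no room for it, and the full Eq.~(\ref{uniform}) should be used. This is consistent with the wide cubic range found numerically \cite{Dahm}.

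The statement (\ref{strip}) is exact for the spectrum (\ref{spectrum}) and does not depend on the interaction. The rates are asymptotic evaluations of the second-order diagram, and we have not bounded the higher orders. According to Ref.~\cite{CT} these matter within a distance of order $\gamma E^3$ from the mass shell. The curvature moves the threshold by an amount of order $cE^2$. Power counting thus suggests that second order suffices for $\gamma E\ll|c(\theta)|$, which holds at small $U$ or low energy. Impurities, phonons and collective modes are not included. Neither is the linear regime that Ref.~\cite{TYA} finds near a van Hove singularity.

To summarize, the damping at a curved node is described by explicit crossover functions. At zero temperature the curvature closes the leading decay channel in a strip of width $2mv_g^2$ along the FS. At finite temperature it fixes the coefficient of the $T^{5/2}$ law.

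\appendix

\section{Phase-space averages}

Write $E_i+{\bf q}_i\cdot\bm\tau=2\lambda_i\lambda_i^T$ with a real two-component $\lambda_i$. The map is two-to-one, and $d^2q_i/E_i$ becomes $2\,d^2\lambda_i$ over the whole plane. Energy and momentum conservation read $2\sum\lambda_i\lambda_i^T=\hat P$.

Substitute $\lambda_i=(\hat P/2)^{1/2}(u_i,v_i)^T$. The measure acquires the factor $[\det(\hat P/2)]^{3/2}$, and the three $\delta$ functions acquire its inverse. Passing from $(\omega,X,\Delta)$ to the matrix elements gives a Jacobian $1/4$. Therefore, for any $F$,
\begin{multline}
\int\prod_i\frac{d^2q_i}{E_i}\,\delta\Big(\omega-\sum E_i\Big)\,\delta^2\Big((X,\Delta)-\sum{\bf q}_i\Big)F\\
=2\int d^3u\,d^3v\,\delta({\bf u}^2-1)\,\delta({\bf v}^2-1)\,\delta({\bf u}\cdot{\bf v})\,F=4\pi^2\langle F\rangle .
\end{multline}
Inserting an integral over $X$ in Eq.~(\ref{G0}) gives Eq.~(\ref{master}).

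For $a\to\infty$ put $p_i=(E_i,{\bf q}_i)$, $P=(\omega,\xi,\Delta)$, $s=\omega^2-E^2$ and $g={\rm diag}(1,-1,-1)$. Lorentz covariance, scaling and permutation symmetry require
\begin{equation}
\langle p_1^\mu p_2^\nu p_3^\lambda\rangle=A\,P^\mu P^\nu P^\lambda+Bs\,(g^{\mu\nu}P^\lambda+g^{\mu\lambda}P^\nu+g^{\nu\lambda}P^\mu).
\end{equation}
As $s\to0$ we have $p_i\to u_i^2P$, so $A=\langle u_1^2u_2^2u_3^2\rangle=1/105$. In the rest frame $E_i=\omega(1-l_i^2)/2$. This gives $A+3B=\frac18(\frac15-\frac1{105})=\frac1{42}$, and $B=1/210$. The two terms of Eq.~(\ref{W}), multiplied by $E_1E_2E_3$, then average to
\[
\frac{7s}{210}(\omega-\hat h)\qquad\text{and}\qquad\frac{2(\omega^2+3E^2)(\omega+\hat h)+4s(\omega-\hat h)}{210}.
\]
Their sum is Eq.~(\ref{dirac}).

In the crossed channel let particle 2 be near ${\bf k}_n$, and particles 1 and 3 near the other two nodes. The ${\bf q}_i$ are defined as before. The total momentum of the pair is
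\[
{\bf K}={\bf q}_1+{\bf q}_3=\big(\pm\alpha(\Delta-y_2),\ \pm(\xi-x_2)/\alpha\big),
\]
up to curvature terms of order $\omega^2/\alpha a$, which are small compared with $\omega$. Summing over the six assignments in Eq.~(\ref{general}) and using the symmetry $1\leftrightarrow3$, we get the weight
\begin{equation}
\hat W_1=2(1+{\bf e}_1\cdot{\bf e}_3)(1+{\bf e}_2\cdot\bm\tau)+4\left[1+({\bf e}_2\cdot{\bf e}_3)({\bf e}_1\cdot\bm\tau)\right].
\end{equation}
Let $\Omega=\omega-E_2$ and $s'=\Omega^2-K^2$. The two-body phase space has volume $2\pi/\sqrt{s'}$. On it, $p_1^\mu p_3^\nu$ averages to $(K^\mu K^\nu+s'g^{\mu\nu})/8$ with $K^0=\Omega$, as is seen in the rest frame. Hence
\begin{equation}
\hat\Gamma_1=\frac{\gamma}{4\pi}\int\limits_{\Omega>K}\frac{d^2q_2}{\sqrt{s'}}\Big[K^2(1+{\bf e}_2\cdot\bm\tau)+\Omega^2+s'+({\bf e}_2\cdot{\bf K})({\bf K}\cdot\bm\tau)-s'\,{\bf e}_2\cdot\bm\tau\Big].
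\end{equation}
For $\alpha\to\infty$ we may put ${\bf K}=(K_x,0)$, $dy_2=dK_x/\alpha$, and $y_2=\Delta$ elsewhere. The integral over $K_x$ equals $\frac\pi2\Omega^2(4+\tau_3x_2/E_2)$. The last term is odd in $x_2$, and Eq.~(\ref{G1}) follows.

\section{The node at $\omega\gg a$}

We first calculate the Mellin transform of $G$. In Eq.~(\ref{G}) put $x=y\sinh(\eta+\eta')$ and $x'=y\sinh(\eta-\eta')$. Then ${\cal E}+{\cal E}'=2y\cosh\eta\cosh\eta'$ and ${\cal E}{\cal E}'=y^2(\cosh^2\eta+\cosh^2\eta'-1)$, so the integrals factorize. Let $I_s=\int_{-\infty}^\infty d\eta/\cosh^s\eta$, for which $I_s=I_{s+2}(s+1)/s$. We find
\begin{equation}
\int_0^\infty y^{s-1}G\,dy=\frac{2^{-s}\omega^{s+2}}{s+2}\left(6I_sI_{s+2}-4I_{s+2}^2\right)=\frac{2^{1-s}(s+3)}{s(s+2)}\,I_{s+2}^2\,\omega^{s+2}.
\end{equation}
Since $I_3=\pi/2$ and $I_{s+2}=2[1+s(\ln2-1)+O(s^2)]$,
\begin{equation}
\int_0^\infty G\,dy=\frac{\pi^2\omega^3}{3},\qquad
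\int_{y_0}^\infty G\,\frac{dy}{y}\simeq12\omega^2\Big(\ln\frac{2\omega}{y_0}-\frac{13}{6}\Big)\quad(y_0\ll\omega).
\label{moments}
\end{equation}

Now take the $11$ element of Eq.~(\ref{G0}) at $\xi=\Delta=0$. Symmetrize it in $1\leftrightarrow2$ and keep twice the region $|y_1|>|y_2|$. We use $x_1,x_2,x_3$ and $y=y_1$ as variables, with $X=\sum x_i$ and $y_2=-aX/y$. The measure is $2a\,d^3x\,dy/|y|$, and the region is $|y|>\sqrt{a|X|}$. In it $|y_2|\le\sqrt{a\omega}$.

The variable $y_2$ is constant along rays in the space of $(x_i,y)$. Setting it to zero changes both $\sum E_i$ and its derivative with respect to the logarithm of the radius by $O(\sqrt{a\omega})$, while both are of order $\omega$. It changes $W$ appreciably only where $E_2$ or $E_3$ is $O(\sqrt{a\omega})$. Up to a relative error of order $\sqrt{a/\omega}$ times logarithms, we therefore have
\begin{equation}
\Gamma_0=\frac{\gamma a}{\pi^2}\int d^3x\int_{\sqrt{a|X|}}^\infty\frac{dy}{y}\,\Big[W\,\delta\Big(\omega-\sum E_i\Big)\Big]_{y_2=0,\ y_3=-y}.
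\label{B3}
\end{equation}
Split the integral at $\sqrt{a\omega}\ll y_0\ll\omega$.

For $y>y_0$ the signs of the $x_i$ can be averaged independently. This turns $W$ into $3-y^2/E_1E_3$, and the integral over the $x_i$ is $G(y)$.

For $y<y_0$ we set $y=0$ in the square bracket. Averaged over a common reversal of the signs $s_i$ of the $x_i$, the weight is $3-s_1s_2+s_1s_3+s_2s_3$. It vanishes in the two octants where $s_3$ differs from both other signs. It equals 4 in the other six, and each of these has measure $\omega^2/2$.

In two of the six octants $|X|=\omega$. In the remaining four $|X|=\omega|1-2w|$, where $w\in(0,1)$ has density $2(1-w)$, and the mean of $\ln|1-2w|$ is $-1$. The overall mean of $\ln|X|$ is thus $\ln\omega-2/3$. This part of the integral is $12\omega^2[\ln(y_0/\sqrt{a\omega})+1/3]$.

Adding the second of Eqs.~(\ref{moments}), we obtain
\begin{equation}
\Gamma_0=\frac{6\gamma a\omega^2}{\pi^2}\Big(\ln\frac{4\omega}{a}-\frac{11}{3}\Big).
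\end{equation}
The argument does not depend on the sign of $a$, so it gives Eq.~(\ref{limits}) for both signs of $z$.

Next consider the circular FS at $a\ll\omega\ll\varepsilon_F$. All intermediate momenta lie within $\omega/v_F$ of the circle. Three points of the circle add up to ${\bf k}_n$ only if one of them is ${\bf k}_n$ and the other two are opposite. Let $\varphi$ be the direction of this pair, and choose $\sqrt{\omega/\varepsilon_F}\ll\varphi_0\ll1$.

For $|\sin\varphi|>\varphi_0$, momentum conservation fixes two of the three angles. The measure becomes $m\,d\xi\,d\xi'd\xi''d\varphi/(v_F^2|\sin\varphi|)$. The two angles are displaced by $O(\omega/\varepsilon_F\varphi_0)\ll\varphi_0$. This changes the gaps by $O(\omega/\alpha\varphi_0)$, which is small compared with $\omega$.

The signs of the three band energies are now independent. The weight in Eq.~(\ref{general}) averages to $1-\Delta^2(\varphi)/{\cal E}{\cal E}'$ if ${\bf p}''$ is the nodal momentum, and to 1 in each of the other two cases. This region therefore contributes
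\[
\frac{\gamma a}{\pi^2}\int_{\varphi_0}^{\pi/2}G(\Delta(\varphi))\,\frac{d\varphi}{\sin\varphi}.
\]

For $|\sin\varphi|<\varphi_0$ the expansion (\ref{spectrum}) applies. The contribution is Eq.~(\ref{B3}) restricted to $y<k_Fv_g\varphi_0$. The sum of the two regions is Eq.~(\ref{uniform}) with
\begin{equation}
R=\lim_{\varphi_0\to0}\left[\int_{\varphi_0}^{\pi/2}G(\Delta(\varphi))\frac{d\varphi}{\sin\varphi}-\int_{k_Fv_g\varphi_0}^\infty G(y)\frac{dy}{y}\right].
\end{equation}
By Eq.~(\ref{moments}), this equals Eq.~(\ref{R}).

For $\omega\gg\Delta_0$ the integral in Eq.~(\ref{R}) is negligible, and the last line of Eq.~(\ref{three}) follows. For $\omega\ll\Delta_0$ the contributions of small $\varphi$ cancel up to $O(\omega^4/\Delta_0^2)$. The neighborhood of $\varphi=\pi/2$ then gives $R=\pi^2\omega^3/(3k_Fv_g)$.

The second term of Eq.~(\ref{uniform}) thus reduces to $\gamma\omega^3/3\alpha$, in agreement with Eq.~(\ref{G1}) at $\Delta=0$. Hence Eq.~(\ref{uniform}) coincides with $\Gamma_0+\Gamma_1$ for all $\omega\ll\Delta_0$, including $\omega\lesssim a$. The two overlapping ranges cover all $\omega\ll\varepsilon_F$.

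\section{Onset of decay on the mass shell}

At fixed $y_i$, the integral over the $x_i$ in Eq.~(\ref{G0}) runs over the phase space of three particles in one dimension. Their masses are $\mu_i=|y_i|$, and the total invariant mass is $M=(\omega^2-X^2)^{1/2}$. Thus
\begin{equation}
\Gamma_0=\frac{\gamma}{4\pi^2}\int dy_1dy_2\;{\cal P}\;\overline{E_1E_2E_3W},
\end{equation}
where the bar is the average over this phase space and ${\cal P}$ is its volume with the measure $\prod dx_i/E_i$. Combining two two-body volumes gives the standard elliptic integral \cite{DD}
\[
{\cal P}=8\int_{s_2}^{s_3}\frac{ds}{\sqrt{(s-s_1)(s-s_2)(s_3-s)(s_4-s)}},
\]
with $s_{1,2}=(\mu_1\mp\mu_2)^2$ and $s_{3,4}=(M\mp\mu_3)^2$. It is nonzero only if the kinetic energy $D=M-S$ is positive. Replacing $s-s_1$ and $s_4-s$ by their extreme values, we find
\begin{equation}
\frac{8\pi}{\sqrt{(M+S)\prod_i(2\mu_i+D)}}\le{\cal P}\le\frac{2\pi}{\sqrt{M\mu_1\mu_2\mu_3}} .
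\label{bounds}
\end{equation}

Now let $\omega=E$ and $0<\xi\ll a$. Put $y_i=\nu_i\Delta$, $t=(1-\nu_1)(1-\nu_2)$ and $\rho=2a\xi/\Delta^2$. Equation~(\ref{cons}) gives
\begin{equation}
M^2=\Delta^2\left[1+\frac{2\xi}{a}\,t\Big(1-\frac t\rho\Big)\right].
\end{equation}
The condition $M\ge S\ge|\Delta|$ requires $0\le t\le\rho$. Conversely, every point of the triangle $\nu_i\ge0$ with $t\le\rho$ is allowed.

Since $t\le(S/\Delta)^2\le1+2\xi t/a$, we have $t\lesssim\rho_*=\min(\rho,1)$. Consequently $D/|\Delta|$, $M/|\Delta|-1$ and the modulus of any negative $\nu_i$ are all $O(\rho_*\xi/a)$. Also $|X-\xi|\lesssim\min(\xi,\Delta^2/a)\le|\Delta|\sqrt{\xi/a}$.

Suppose first that all $\nu_i>\rho_*\sqrt{\xi/a}$. Then $D\ll\mu_i$, and the two bounds (\ref{bounds}) merge into $2\pi/(\Delta^2\sqrt{\nu_1\nu_2\nu_3})$. The three particles are almost at rest relative to one another. Hence $E_i\to\nu_iE$, ${\bf e}_i\to(\xi,\Delta)/E$ and $W\to8$. This region contributes
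\begin{equation}
\frac{4\gamma E^3}{\pi}\int d\nu_1d\nu_2\,\sqrt{\nu_1\nu_2\nu_3}\;\Theta(\rho-t),
\label{C4}
\end{equation}
which is of order $\gamma E^3\rho_*^3$.

In the remaining layers we use the upper bound (\ref{bounds}) and the boundedness of $W$. A boost from the rest frame gives $E_i\le2(E/M)(\mu_i+D)$. The integrand is thus at most a constant times
\[
\gamma E^3\prod_i\frac{|\nu_i|+\rho_*\xi/a}{\sqrt{|\nu_i|}} .
\]
The layers therefore contribute a fraction $O((\xi/a)^{3/4})$ of Eq.~(\ref{C4}), uniformly in $\rho$.

The integral of $\sqrt{\nu_1\nu_2\nu_3}$ over the whole triangle is $2\pi/105$, which gives Eqs.~(\ref{onshell}) and (\ref{f}). For $\rho\ll1$ only the corners $\nu_1\to1$ and $\nu_2\to1$ are allowed. Each contributes $\pi\rho^3/24$, so $f\simeq35\rho^3/8$.

\begin{thebibliography}{99}
\bibitem{QSB} S. M. Quinlan, D. J. Scalapino, and N. Bulut, Phys. Rev. B {\bf 49}, 1470 (1994).
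\bibitem{TYA} M. L. Titov, A. G. Yashenkin, and D. N. Aristov, Phys. Rev. B {\bf 52}, 10626 (1995); cond-mat/9503112.
\bibitem{DHS} D. Duffy, P. J. Hirschfeld, and D. J. Scalapino, Phys. Rev. B {\bf 64}, 224522 (2001).
\bibitem{Dahm} T. Dahm, P. J. Hirschfeld, D. J. Scalapino, and L. Zhu, Phys. Rev. B {\bf 72}, 214512 (2005); cond-mat/0507723.
\bibitem{PK} J. Paaske and D. V. Khveshchenko, Physica C {\bf 341}, 265 (2000); arXiv:0708.3836.
\bibitem{CT} A. V. Chubukov and A. M. Tsvelik, {\it Self-energy of a nodal fermion in a $d$-wave superconductor}, cond-mat/0511708.
\bibitem{Basko} D. M. Basko, {\it Effect of anisotropic band curvature on carrier multiplication in graphene}, arXiv:1302.5891.
\bibitem{Gedik} N. Gedik, P. Blake, R. C. Spitzer, J. Orenstein, R. Liang, D. A. Bonn, and W. N. Hardy, cond-mat/0309121.
\bibitem{HRH} P. C. Howell, A. Rosch, and P. J. Hirschfeld, Phys. Rev. Lett. {\bf 92}, 037003 (2004); cond-mat/0307168.
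\bibitem{LM} B. Henning and T. Melia, Phys. Rev. D {\bf 100}, 016015 (2019); A. J. Larkoski and T. Melia, {\it Covariantizing phase space}, arXiv:2008.06508.
\bibitem{HSW} C. Hodges, H. Smith, and J. W. Wilkins, Phys. Rev. B {\bf 4}, 302 (1971).
\bibitem{DD} A. I. Davydychev and R. Delbourgo, J. Phys. A {\bf 37}, 4871 (2004).
\end{thebibliography}

\end{document}
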